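\documentclass[12pt, oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate,indentfirst}
\usepackage[a4paper,left=2cm,top=3cm,right=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\hfol}{\hat{\mathcal{F}}}
\newcommand{\tfol}{\tilde{\mathcal{F}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
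\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{obs}[thm]{Remark}

\begin{document}

\title[Euler characteristic and Riemannian foliations]{Euler characteristic and the dynamics of singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a nonzero Euler characteristic constrains the leaf closures of a singular Riemannian foliation of a compact manifold, with no assumption on the fundamental group or on the smoothness of the Molino sheaf. A regular foliation is developable: its lift to the universal cover is a fiber bundle with simply connected base and fibers. In the singular case, the structural algebra of the lift is that of a single infinitesimal foliation, so the lift is closed exactly when all infinitesimal foliations are closed. Finally, the Lie algebras that occur as structural algebras on such manifolds are precisely the reductive ones with a compact Cartan subalgebra.
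\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Molino theory attaches to a Riemannian foliation $\fol$ of a compact manifold $M$ a Lie algebra $\g_\fol$, the structural algebra, which governs the leaf closures and vanishes exactly when all leaves are closed \cite{molino}. A basic problem is to find out what the topology of $M$ says about this algebra. Ghys proved that $\fol$ has a closed leaf if $M$ is simply connected and $\chi(M)\ne0$ \cite[Th\'eor\`eme~3.5]{ghys}. Caramello and T\"oben showed that all leaves are then closed, and that it suffices for $\pi_1(M)$ to be finite \cite[Theorem~F]{ct}. Recently, Caramello and Ribeiro dos Santos carried this criterion over to singular Riemannian foliations by means of blow-ups \cite[Theorem~B]{cs}. Besides a finite fundamental group, they require a smooth Molino sheaf, singular strata of codimension at least three, and a condition on the Euler characteristics of the blow-up centers.

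Nonclosed leaves do occur when $\chi(M)\ne0$, and two sources of them are easy to see. One is an isometric action of $\pi_1(M)$ with nondiscrete image, as in suspensions over surfaces or in quotients of products of symmetric spaces by irreducible lattices. The other is a singular leaf whose infinitesimal foliation is not closed, as at the poles of an irrational rotation flow on $S^4$. We prove that there is no third source.

Throughout, $M$ is compact, connected and without boundary, and $\tfol$ is the lift of $\fol$ to the universal cover $\tilde M$. In the regular case we obtain the following structure theorem.

\begin{thmx}[Theorem~\ref{developable}]\label{thmA}
Let $\fol$ be a regular Riemannian foliation of $M$, with $\chi(M)\ne0$. Then the leaves of $\tfol$ are the fibers of a fiber bundle
\[\tilde M\longrightarrow N\]
whose base and fibers are simply connected manifolds. The group $\pi_1(M)$ acts isometrically on $N$, and $\g_\fol$ is the Lie algebra of the closure of its image in the isometry group of $N$.
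\end{thmx}

For finite $\pi_1(M)$ this contains the theorem of Caramello and T\"oben. Without the hypothesis on $\chi(M)$, developability already fails for irrational flows on $S^3$. The general obstruction to it was found by Almeida and Molino \cite{am}, and it is known to vanish for transversely complete foliations with centerless structural algebra (see \cite[Lemma~5.16]{claudon}). Theorem~\ref{thmA} assumes nothing about $\g_\fol$.

Now let $\fol$ be singular, and write $\fol_x$ for its infinitesimal foliation at $x$. We call $\fol$ \emph{infinitesimally closed} if every $\fol_x$ has closed leaves. The next result says that all of the dynamics that survives on the universal cover can be seen at one point.

\begin{thmx}[Theorem~\ref{localization} and Corollary~\ref{closedness}]\label{thmB}
Let $\fol$ be a singular Riemannian foliation of $M$, with $\chi(M)\ne0$. Then there is a point $x\in M$ with
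\[\g_{\tfol}\cong\g_{\fol_x}.\]
Consequently, $\tfol$ is closed if and only if $\fol$ is infinitesimally closed. If $\pi_1(M)$ is finite, the same equivalence holds for $\fol$ itself.
\end{thmx}

In particular, $\tfol$ is closed when $\fol$ is orbit-like or infinitesimally polar \cite[Theorem~1.4]{lt}. We also recover the criterion of \cite{cs}, keeping only its numerical hypothesis.

\begin{corx}[Corollary~\ref{blowup criterion}]\label{corC}
Let $\fol$ be a singular Riemannian foliation of $M$, and let $\Sigma_1,\dots,\Sigma_\ell$ be the centers of even codimension in its desingularization. If $\chi(M)\ne\sum_j\chi(\Sigma_j)$, then $\tfol$ is closed.
\end{corx}

Finally, we classify the structural algebras. A Cartan subalgebra $\mathfrak t\subset\g$ is called \emph{compact} if $\ad\mathfrak t$ is skew-symmetric for some inner product on $\g$.

\begin{thmx}[Theorems~\ref{reductive} and~\ref{realization}]\label{thmD}
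A real Lie algebra is the structural algebra of a singular Riemannian foliation of a compact manifold with nonzero Euler characteristic if and only if it is reductive and has a compact Cartan subalgebra. Every such algebra is realized by a regular foliation.
\end{thmx}

Thus $\mathfrak{su}(p,q)$ and $\mathfrak{so}(2n,1)$ occur, while $\mathfrak{sl}_3(\RR)$, $\mathfrak{so}(3,1)$ and the nonabelian solvable algebras do not. It also follows that Ghys's closed leaf theorem holds for singular foliations and for all virtually solvable fundamental groups (Corollary~\ref{closed leaf}).

We prove Theorems~\ref{thmA} and~\ref{thmB} and the necessity in Theorem~\ref{thmD} under a weaker hypothesis, namely that \emph{one leaf closure} has nonzero Euler characteristic. In that form they are global stability theorems. The strong Molino conjecture, which asserts that the Molino sheaf is always smooth, is known in the infinitesimally polar case \cite{cs2} but is open in general. We neither use it nor prove it.

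The guiding idea is Gottlieb's: a nontrivial deck transformation that is equivariantly homotopic to the identity forces the Euler characteristic to vanish \cite{gottlieb}. An argument of this kind, for compact leaves, appears in \cite[Proposition~4.6]{cs}, where it is combined with approximation by closed foliations. We work instead directly on Molino's frame bundle. For Theorem~\ref{thmA} we use an elementary form of the leafwise Lefschetz principle of Heitsch and Lazarov \cite{hl}. For Theorem~\ref{thmB} we prove a version of Gottlieb's theorem for the base of a fiber bundle, using traces as in Stallings \cite{stallings} and Rosset \cite{rosset}. The Pfaffian computation behind Theorem~\ref{thmD} is modeled on the theorem of Hopf and Samelson \cite{hopf}.

\section{Background}

In this section we fix notation and state the known results that we use.

\subsection{Singular Riemannian foliations}
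A \emph{singular Riemannian foliation} $\fol$ is a partition of a Riemannian manifold into connected immersed submanifolds, the \emph{leaves}, with two properties. The module $\mathfrak X(\fol)$ of smooth vector fields tangent to the leaves spans their tangent spaces, and a geodesic normal to one leaf is normal to all the leaves it meets. The foliation is \emph{regular} if all leaves have the same dimension, and \emph{closed} if all leaves are closed. The \emph{strata} are the components of the unions of leaves of a fixed dimension. The leaves of maximal dimension form the \emph{regular locus} $M_\reg$.

The \emph{infinitesimal foliation} $\fol_x$ is the homothety-invariant singular Riemannian foliation of the normal space $\nu_xL_x$ to the leaf $L_x$ whose small leaves are mapped by $\exp_x$ to the components of the intersections of leaves of $\fol$ with a normal slice.

\begin{prop}[{\cite[Chapter~6]{molino}, \cite[Sections~1, 2 and~4]{ar}}]\label{local}
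Let $x\in M$ and $K=\overline{L_x}$.
\begin{enumerate}
\item The strata are submanifolds, and the singular ones have codimension at least two. The set $K$ is a compact submanifold of the stratum of $x$, and $\fol|_K$ is a regular Riemannian foliation with all leaves dense. The leaf closures form a singular Riemannian foliation $\overline\fol$.
\item Near $x$, the foliation $\fol$ is the product of an open subset of $L_x$ and the restriction of $\fol_x$ to a ball, embedded by $\exp_x$. If $S$ is $K$ or the stratum of $x$, then $\fol_x$ is the product of the point foliation of $T_xS\cap\nu_xL_x$ and a foliation of $\nu_xS$.
\item A small tube $U$ around $K$ is saturated, and the nearest point projection $\rho\colon U\to K$ maps leaves onto leaves. Each $X\in\mathfrak X(\fol)$ has a linearization $X^\ell\in\mathfrak X(\fol|_U)$, which is $\rho$-related to $X|_K$.
\end{enumerate}
\end{prop}

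\subsection{Blow-ups}
Suppose that $\fol$ is not regular, and let $\Sigma$ be the union of its leaves of minimal dimension. The projective blow-up $\Bl_\Sigma M$ carries a singular Riemannian foliation with one leaf dimension fewer, which is closed if $\fol$ is closed. The blow-down is a foliated diffeomorphism over $M\setminus\Sigma$, and it maps each leaf submersively onto a leaf (see \cite{alexandrino} and \cite[Section~3 and Proposition~4.1]{cs}). Moreover, by \cite[Section~4]{cs},
\begin{equation}\label{euler blowup}
\chi(\Bl_\Sigma M)=\chi(M)-\sum_\alpha\chi(\Sigma_\alpha),
\end{equation}
where $\Sigma_\alpha$ runs over the components of $\Sigma$ of even codimension. Iterating, one obtains the \emph{desingularization} $\Bl M\to M$. It carries a regular Riemannian foliation $\Bl\fol$, and it is a foliated diffeomorphism over $M_\reg$.

\subsection{Molino's theory}\label{molino section}
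References for this subsection are \cite[Chapters~4--6 and Appendix~D]{molino} and \cite[Chapter~4]{mm}.

Let $E$ be a compact connected manifold. A \emph{Lie $\g$-foliation} of $E$ is the kernel of a pointwise surjective $\g$-valued one-form $\omega$ with $d\omega+\frac12[\omega,\omega]=0$. Let $G$ be the simply connected Lie group of $\g$. By Fedida's theorem, $\omega$ lifts to the pullback of the left Maurer--Cartan form under a fiber bundle
\[D\colon\tilde E\longrightarrow G,\]
which is equivariant for a homomorphism $h\colon\pi_1(E)\to G$ acting by left translations. We normalize $D$ to send the base point to $1$. Since $\pi_1(G)=\pi_2(G)=0$, the fibers of $D$ are simply connected, and $\ker h$ is the fundamental group of a leaf. If $A\subset\pi_1(E)$ is a normal subgroup, the closure of a leaf in $\tilde E/A$ carries a Lie foliation with dense leaves, with Lie algebra isomorphic to $\Lie\overline{h(A)}$.

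Let $\fol$ be a regular Riemannian foliation of codimension $q$ of a compact manifold. It lifts to a foliation $\hfol$ of the bundle $P$ of orthonormal normal frames, whose leaves cover those of $\fol$. The normal bundle of $\hfol$ is trivialized by vector fields $Y_1,\dots,Y_n$ whose flows preserve $\hfol$. They span the fundamental fields of $\mathrm O(q)$ and the standard horizontal fields $Y_a$, $a\in\RR^q$. The integral curves of $Y_a$ project to geodesics of speed $|a|$ normal to the leaves. Molino's structure theorem states that the leaf closures of $\hfol$ are the fibers of an $\mathrm O(q)$-equivariant fiber bundle $\kappa\colon P\to W$, and that each of them carries a Lie foliation with dense leaves. Its Lie algebra is the \emph{structural algebra} $\g_\fol$.

For a singular Riemannian foliation of a complete manifold, such as $\fol$, $\tfol$ or $\fol_x$, the structural algebra is defined in the same way, by the closure of a lifted leaf in the bundle of normal frames over the regular locus. One may use all linear frames here, so the definition does not depend on the metric. The structural algebra vanishes if and only if the foliation is closed \cite[Proposition~6.8]{molino}.

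We will often slide leaves along paths. Given a smooth path $c$ in $P$, write $c'(t)=\sum_ia_i(t)Y_i$ modulo $T\hfol$, and let $\Psi^c_t$ be the flow of the time-dependent field $\sum_ia_i(t)Y_i$. Each $\Psi^c_t$ preserves $\hfol$, and differentiation shows that
\begin{equation}\label{sliding}
\lambda^c(t):=(\Psi^c_t)^{-1}(c(t))\quad\text{is a path in the leaf through }c(0).
\end{equation}

\section{Leaf closures and their frame bundles}\label{frames}

We first show that the hypothesis on $M$ can be replaced by one on a leaf closure.

\begin{lemma}\label{existence}
If $\chi(M)\ne0$, then some leaf closure $K$ has $\chi(K)\ne0$.
\end{lemma}

\begin{proof}
Replacing $\fol$ by $\overline\fol$, suppose that all leaves are compact with zero Euler characteristic. We prove $\chi(M)=0$ by induction on the number of leaf dimensions. If $\fol$ is regular, then $\chi(M)$ is the product of the Euler characteristic of a generic leaf and the orbifold Euler characteristic of $M/\fol$ (see the proof of \cite[Proposition~4.6]{cs}), so it vanishes. Otherwise, the regular case gives $\chi(\Sigma_\alpha)=0$ for every component of the minimal locus. Each leaf in $\Bl_\Sigma M$ is compact and fibers over a leaf of $\fol$, so it has zero Euler characteristic. Hence $\chi(\Bl_\Sigma M)=0$ by induction, and \eqref{euler blowup} applies.
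\end{proof}

From now on, $\kappa\colon P\to W$ is Molino's fibration for $\Bl\fol$, and $\psi\colon P\to M$ is the projection. The open set $P_\reg=\psi^{-1}(M_\reg)$ is a union of fibers of $\kappa$, and we put $W_\reg=\kappa(P_\reg)$. Fix a fiber $E\subset P_\reg$, with its data $\g=\g_\fol$, $\omega$, $G$, $D$ and $h$. Define
\[\mathcal G=\ker\bigl(\pi_1(E)\to\pi_1(M_\reg)\bigr)\quad\subset\quad\mathcal N=\ker\bigl(\pi_1(E)\to\pi_1(M)\bigr).\]

Recall that an element of $\pi_1(E,e_0)$ is a \emph{Gottlieb element} if it is represented by $H(e_0,\cdot)$ for a map $H\colon E\times S^1\to E$ with $H(\cdot,1)=\mathrm{id}$. These elements form a central subgroup, and the corresponding deck transformations are equivariantly homotopic to the identity \cite{gottlieb}. In any fiber bundle, the boundary map from $\pi_2$ of the base takes values in the Gottlieb elements of the fiber \cite{gottlieb2}.

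\begin{lemma}\label{central}
The group $\mathcal G$ consists of Gottlieb elements, and $h(\mathcal N)=h(\mathcal G)$ is central in $G$. Moreover,
\[\g_{\tfol}\cong\mathfrak a:=\Lie\overline{h(\mathcal N)}.\]
\end{lemma}

\begin{proof}
Let $V$ be a simply connected Stiefel manifold with a free action of $\mathrm O(q)$. Then
\[(P_\reg\times V)/\mathrm O(q)\longrightarrow(W_\reg\times V)/\mathrm O(q)\]
is a proper submersion with fiber $E$. Its total space is a $V$-bundle over $M_\reg$, so it has the same fundamental group as $M_\reg$. Thus $\mathcal G$ is the image of the boundary map, and it consists of Gottlieb elements. Since $h$ has dense image, $h(\mathcal G)$ is central.

By general position, the kernel of $\pi_1(M_\reg)\to\pi_1(M)$ is generated by loops $\beta\mu\beta^{-1}$, where $\mu$ is a small meridian of a stratum of codimension two. By Proposition~\ref{local}(2), near such a stratum $\fol$ is the product of a plaque, a point foliation and the foliation of a disk by concentric circles. So we can take $\mu$ to be a loop in a leaf, with trivial holonomy. Lift $\beta$ to a path $c$ in $P_\reg$ starting at the base point $e_0\in E$, and lift $\mu$ to a loop $\hat\mu$ in the leaf through $c(1)$. Let $\hat L$ be the leaf through $e_0$. By \eqref{sliding}, the map
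\[\hat L\times[0,1]\longrightarrow P,\qquad(z,t)\longmapsto\Psi^c_t(z),\]
sends $\hat L\times\{t\}$ diffeomorphically onto the leaf through $c(t)$. It therefore takes values in $P_\reg$, and $c\hat\mu c^{-1}$ is the image of a loop in $\hat L\times[0,1]$. Hence $\beta\mu\beta^{-1}$ comes from $\pi_1(\hat L)=\ker h$. This proves $\mathcal N\subset\mathcal G\cdot\ker h$, and so $h(\mathcal N)=h(\mathcal G)$.

Finally, the preimage of $E$ in the normal frame bundle over the regular locus of $\tfol$ is closed, and its components are copies of $\tilde E/\mathcal N$. This gives the last assertion.
\end{proof}

Now fix a leaf closure $K$ and a tube $U$ as in Proposition~\ref{local}(3). Choose $E$ with $\psi(E)\subset U$, and with $\psi(E)=K$ if $K\subset M_\reg$. Set $\varphi=\rho\circ\psi|_E\colon E\to K$.

\begin{lemma}\label{bundle}
The map $\varphi$ is a fiber bundle, and $d\varphi(T\hfol)=T\fol$ at every point of $E$.
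\end{lemma}

\begin{proof}
The map $\varphi$ sends leaves into leaves. For $X\in\mathfrak X(\fol)$, the field $X^\ell$ lifts to a field on $E$ that is tangent to $\hfol$ and $\varphi$-related to $X|_K$. This proves the second assertion. It also shows that the image of $\varphi$ and its set of critical values are saturated. Both are compact and all leaves of $K$ are dense, so each is empty or equal to $K$. By Sard's theorem, $\varphi$ is a surjective submersion, hence a fiber bundle.
\end{proof}

We factor $\varphi$ as a bundle $\varphi'\colon E\to K'$ with connected fibers followed by a finite covering $K'\to K$, and we still write $\fol$ for the foliation induced on $K'$. Let $\Phi$ be the fiber of $\varphi'$ through the base point, lying over a point $x\in K$. Since $\psi(\Phi)$ is contained in the disk $\rho^{-1}(x)$, the image of $\pi_1(\Phi)$ lies in $\mathcal N$.

\section{The structural algebra}

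We keep the notation of Section~\ref{frames}, and compute the Euler class of the normal bundle $\nu$ of $\fol$ in $K'$.

\begin{lemma}\label{isotropy}
The subspace $\kk=\omega(\ker d\varphi)\subset\g$ does not depend on the point of $E$, and it is a subalgebra. If $G_x\subset G$ is its connected subgroup, then $\Ad(G_x)\subset\mathrm{GL}(\g)$ is compact.
\end{lemma}

\begin{proof}
By Lemma~\ref{bundle}, $\kk$ is the image under $\omega$ of the integrable distribution $d\varphi^{-1}(T\fol)=T\hfol+\ker d\varphi$. Flows tangent to $\hfol$ preserve this distribution and also $\omega$. So $\kk$ is constant along a dense leaf, hence constant. It is a subalgebra by integrability and the Maurer--Cartan equation.

Thus $\omega|_\Phi$ defines a Lie $\kk$-foliation of the compact manifold $\Phi$. By Fedida's theorem, $D$ maps the lift of $\Phi$ through the base point onto $G_x$. The group $h(\pi_1(\Phi))$ is central by Lemma~\ref{central}, so $\Ad\circ D$ descends to a continuous map of $\Phi$ onto $\Ad(G_x)$.
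\end{proof}

Choose an $\Ad(G_x)$-invariant inner product on $\g$. Put $\mm=\kk^\perp$, orient it, and split $\omega=\theta+\eta$ according to $\g=\kk\oplus\mm$. The form $\eta$ identifies $\varphi'^*\nu$ with $E\times\mm$. By the Maurer--Cartan equation, the sections of $\nu$ correspond to the functions $s\colon E\to\mm$ with
\[Z(s)=-[\theta(Z),s]\quad\text{for all }Z\in\ker d\varphi.\]
Hence the inner product and the orientation of $\mm$ descend to $\nu$, and $\nabla s=ds+[\theta,s]$ defines a metric connection on $\nu$. Since $d\theta+\frac12[\theta,\theta]=-\frac12[\eta,\eta]_\kk$, its curvature pulls back to $R(\eta,\eta)$, where
\begin{equation}\label{curvature}
R(X,Y)=-\ad\bigl([X,Y]_\kk\bigr)\big|_\mm\qquad(X,Y\in\mm).
\end{equation}
Its Euler form $e(\nabla)$ therefore satisfies
\begin{equation}\label{euler form}
\varphi'^*e(\nabla)=c\cdot\eta^*\mathrm{vol}_\mm,\qquad\text{where }\Pf(R/2\pi)=c\cdot\mathrm{vol}_\mm.
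\end{equation}
Here $c=0$ if $\dim\mm$ is odd, and $c=1$ if $\mm=0$. On the other hand,
\begin{equation}\label{gauss bonnet}
\chi(K')=\int_{K'}e(T\fol)\wedge e(\nabla),
\end{equation}
with twisted coefficients if $T\fol$ is not orientable. In particular, $\chi(K)\ne0$ implies $c\ne0$.

\begin{thm}\label{reductive}
Suppose that $\fol$ has a leaf closure $K$ with $\chi(K)\ne0$. Then $\g_\fol$ is reductive, and $\kk$ contains a compact Cartan subalgebra of $\g_\fol$.
\end{thm}

\begin{proof}
Let $\mathfrak t$ be a maximal abelian subalgebra of the compact Lie algebra $\kk$. Every element of $\kk$ is conjugate under $G_x$ into $\mathfrak t$. If $\mathfrak t$ annihilated a nonzero vector of $\mm$, the polynomial $\Pf(\ad(\cdot)|_\mm)$ would vanish identically on $\kk$, and \eqref{curvature} would give $c=0$. So $\mathfrak t$ is its own centralizer in $\g$. As $\ad\mathfrak t$ is skew-symmetric, $\mathfrak t$ is a compact Cartan subalgebra.

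Every irreducible $\kk$-submodule of $\kk$ contains a nonzero vector annihilated by $\mathfrak t$. Thus $\kk$ and $\mm$ have no irreducible summand in common, and every ideal $\mathfrak b\subset\g$ splits as $(\mathfrak b\cap\kk)\oplus(\mathfrak b\cap\mm)$.

Consider the ideal $\mathfrak n=\{X\in\kk\mid[X,\mm]=0\}$ of $\g$. We claim that it contains the radical. Otherwise, there is an ideal $\mathfrak b\supsetneq\mathfrak n$ with $[\mathfrak b,\mathfrak b]\subset\mathfrak n$. For $X\in\mathfrak b\cap\kk$, the map induced by $\ad X$ on $\g/\mathfrak n$ is nilpotent and skew-symmetric, hence zero. So $\mathfrak b\cap\kk=\mathfrak n$, and there is a nonzero $X\in\mathfrak b\cap\mm$. For every $Y\in\mm$ we then have $[X,Y]_\kk\in\mathfrak n$, that is, $R(X,Y)=0$. The top degree form $\Pf(R)$ is therefore annihilated by $X$. This gives $c=0$, a contradiction.

The radical is thus a solvable ideal of the compact algebra $\kk$, so it commutes with $\kk$. It also commutes with $\mm$, because it lies in $\mathfrak n$. Hence it is central, and $\g$ is reductive.
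\end{proof}

\begin{cor}\label{closed leaf}
Suppose that $\g_\fol$ is solvable, which holds if $\pi_1(M)$ is virtually solvable. Then every leaf closure with nonzero Euler characteristic is a single leaf. If $\chi(M)\ne0$, then $\g_\fol$ is abelian and $\fol$ has a closed leaf.
\end{cor}

\begin{proof}
The dense subgroup $h(\pi_1(E))$ of $G$ is a central extension of a quotient of $\pi_1(E)/\mathcal N\subset\pi_1(M)$. So $G$ is solvable if $\pi_1(M)$ is virtually solvable. If $\g$ is solvable and $\chi(K)\ne0$, Theorem~\ref{reductive} shows that $\g$ is abelian and $\kk=\g$. Then $\nu=0$, so $K$ is a leaf. The last statement follows from Lemma~\ref{existence}.
\end{proof}

Standard constructions show that there are no further restrictions.

\begin{thm}\label{realization}
Every reductive Lie algebra with a compact Cartan subalgebra is the structural algebra of a regular Riemannian foliation of a compact manifold with nonzero Euler characteristic.
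\end{thm}

\begin{proof}
Taking products, it suffices to treat compact algebras and noncompact simple algebras.

A compact algebra is the Lie algebra of a closed connected subgroup $C\subset\mathrm{SO}(2m+1)$, with $m\ge1$. Choose $r\ge2$ elements that generate a dense subgroup of $C$. The fundamental group of the surface of genus $r$ maps onto the free group of rank $r$, hence densely into $C$. The suspension of the resulting action on $S^{2m}$ has structural algebra $\Lie C$ and Euler characteristic $2(2-2r)$.

Now let $H$ be a noncompact simple adjoint group whose Lie algebra has a compact Cartan subalgebra, and let $X$ be its symmetric space. There is a torsion-free, cocompact, irreducible lattice $\Gamma\subset H\times H$ \cite[Section~18.7]{morris}, and its projection to the first factor is dense. The foliation of $\Gamma\backslash(X\times X)$ by the images of the sets $\{z\}\times X$ is Riemannian, with structural algebra $\Lie H$. Since $H$ has the same rank as its maximal compact subgroup, the compact dual of $X$ has positive Euler characteristic \cite{hopf}. By Hirzebruch's proportionality principle \cite{hirzebruch}, the same is true of $\Gamma\backslash(X\times X)$.
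\end{proof}

Together with Lemma~\ref{existence}, these two theorems prove Theorem~\ref{thmD}.

\section{Developability of regular foliations}

In this section $\fol$ is regular. Passing to a finite cover changes neither $\tfol$ nor the existence of a leaf closure with nonzero Euler characteristic. We may thus assume that $T\fol$ and its normal bundle are oriented. We replace $P$ by the connected $\mathrm{SO}(q)$-bundle of oriented frames.

\begin{lemma}\label{leafwise euler}
If $\chi(K)\ne0$ for some leaf closure $K$, then the real Euler class $e(T\hfol)$ has nonzero restriction to every fiber of $\kappa$.
\end{lemma}

\begin{proof}
Since $W$ is connected, it suffices to consider a fiber $E$ with $\psi(E)=K$. Then $\varphi'\colon E\to K'$ is a principal bundle for the identity component $H$ of the stabilizer of $E$ in $\mathrm{SO}(q)$. The fundamental fields of $H$ preserve $\hfol$, so $\omega$ evaluated on them is constant along the leaves, hence on $E$. No nonzero fundamental field is tangent to $\hfol$, so $\theta$ restricts to a coframe on each fiber of $\varphi'$, and $\theta^*\mathrm{vol}_\kk$ has the same integral $v\ne0$ over all these fibers. As $T\hfol=\varphi'^*T\fol$, equations \eqref{euler form} and \eqref{gauss bonnet} give
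\[v\,\chi(K')=\pm c\int_Ee(T\hfol)\wedge\omega^*\mathrm{vol}_\g.\]
The form $\omega^*\mathrm{vol}_\g$ is closed, being locally the pullback of a top degree form on $G$. So $e(T\hfol)|_E$ is not exact.
\end{proof}

We call an isotopy $\Psi_s$ of $E$, with $\Psi_0=\mathrm{id}$, \emph{leafwise} if its velocity field is tangent to $\hfol$. We write $\tilde\Psi_s$ for its lift to $\tilde E$ starting at the identity.

\begin{lemma}\label{lefschetz}
If $e(T\hfol)|_E\ne0$, then $\tilde\Psi_1$ has a fixed point for every leafwise isotopy $\Psi_s$ of $E$.
\end{lemma}

\begin{proof}
Consider the manifold $Q=(\tilde E\times_G\tilde E)/\pi_1(E)$, where the fiber product is taken with respect to $D$. The diagonal $\Delta\subset Q$ is a compact submanifold diffeomorphic to $E$, with normal bundle $T\hfol$. Let $\tau\in H^*(Q;\RR)$ be the image of its Thom class. The maps $\tilde\Psi_s$ preserve the fibers of $D$ and commute with deck transformations. They therefore define a homotopy
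\[\sigma_s\colon E\longrightarrow Q,\qquad\sigma_s[z]=[z,\tilde\Psi_s(z)].\]
We have $\sigma_0^*\tau=e(T\hfol)|_E$. If $\tilde\Psi_1$ had no fixed point, then $\sigma_1$ would miss $\Delta$, and $\sigma_0^*\tau=\sigma_1^*\tau=0$.
\end{proof}

\begin{thm}\label{developable}
Let $\fol$ be a regular Riemannian foliation of $M$ having a leaf closure with nonzero Euler characteristic. Then the leaves of $\tfol$ are simply connected, and they are the fibers of a locally trivial Riemannian submersion $\tilde M\to N$ onto a complete simply connected manifold. The algebra $\g_\fol$ is the Lie algebra of the closure of the image of $\pi_1(M)$ in the isometry group of $N$.
\end{thm}

\begin{proof}
Let $\varepsilon>0$ be smaller than the injectivity radius of $M$. The main step is the following claim.

\smallskip
\emph{Let $\alpha$ be a path in a leaf of $\tfol$ whose endpoints are joined by a geodesic of length less than $\varepsilon$ normal to the leaves. Then the geodesic is constant, and $\alpha$ is null-homotopic in its leaf.}
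\smallskip

Project both curves to $M$, and choose a frame $p\in P$ over the initial point of $\alpha$. We build a loop $c$ at $p$ in three pieces. The first is the lift $\hat\alpha$ of $\alpha$ to a leaf of $\hfol$. The second is the integral curve of a field $Y_a$, with $|a|<\varepsilon$, that returns along the geodesic. The third returns to $p$ inside a fiber of $P\to M$, by the right action of a path in $\mathrm{SO}(q)$ from $1$ to some element $k$. The projection of $c$ is null-homotopic in $M$. After changing the third piece by a loop in $\mathrm{SO}(q)$, we may therefore assume that $c$ is null-homotopic in $P$. We parametrize $c$ so that it is smooth. By the definition of sliding,
\begin{equation}\label{time one}
\Psi^c_1=R_k\circ\mathrm{Fl}^{Y_a}_1,
\end{equation}
where $R_k$ is the right action of $k$ and $\mathrm{Fl}$ denotes the flow. Moreover, the path $\lambda^c$ of \eqref{sliding} is $\hat\alpha$ followed by a constant path.

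Choose a smooth homotopy $c_s$ of loops at $p$, with $c_0$ constant and $c_1=c$, and put $\Psi_s=\Psi^{c_s}_1$. This is an isotopy of $P$ that preserves $\hfol$. By \eqref{sliding}, the smooth map
\begin{equation}\label{square}
(s,t)\longmapsto\lambda^{c_s}(t)
\end{equation}
takes values in the leaf $\hat L$ through $p$. In particular, so does $s\mapsto\lambda^{c_s}(1)=\Psi_s^{-1}(p)$. The velocity field $Z_s$ of the isotopy is thus tangent to $\hfol$ at $p$. Since the flow of $Z_s$ preserves $\hfol$, the class of $Z_s$ in the normal bundle is parallel along the leaves. It therefore vanishes along $\hat L$, and by continuity along the closure $E$ of $\hat L$. Hence $\Psi_s$ restricts to a leafwise isotopy of $E$.

By Lemmas~\ref{leafwise euler} and~\ref{lefschetz}, $\tilde\Psi_1$ has a fixed point, and so does the map \eqref{time one}. Projecting to $M$ gives a geodesic loop of length $|a|<\varepsilon$, so $a=0$. Then $k=1$, because $\mathrm{SO}(q)$ acts freely. Now $\Psi_1$ is the identity, and $\tilde\Psi_1$ is a deck transformation with a fixed point, hence the identity as well. The loop $s\mapsto\Psi_s^{-1}(p)$ therefore lifts to a loop in a fiber of $D$. These fibers are simply connected, so the loop is null-homotopic in $\hat L$. The square \eqref{square} is constant on the sides $s=0$ and $t=0$, and it shows that $\hat\alpha$ is null-homotopic in $\hat L$. This proves the claim.

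The claim shows at once that the leaves of $\tfol$ are simply connected. Next, take a foliated chart around a point of $\tilde M$ and a sufficiently small normal disk at that point. Two distinct points of the disk lie on distinct plaques, and a shortest segment from the first point to the second plaque is normal to the leaves and has length in $(0,\varepsilon)$. By the claim, the two points lie on different leaves. Thus the leaves are closed, and these disks are charts for the leaf space $N$. The space $N$ is Hausdorff because the leaves are closed and equidistant.

The projection $\tilde M\to N$ is a Riemannian submersion with complete total space. So $N$ is complete and the projection is locally trivial \cite{hermann}. Its fibers are connected, so $N$ is simply connected. Finally, the holonomy pseudogroup of $\fol$ is equivalent to the one generated by the isometric action of $\pi_1(M)$ on $N$, which gives the description of $\g_\fol$ \cite[Appendix~D]{molino}.
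\end{proof}

With Lemma~\ref{existence}, this proves Theorem~\ref{thmA}. It places strong restrictions on $M$, as dimension four illustrates.

\begin{cor}
Let $M$ be a compact four-manifold with $\chi(M)\ne0$ that carries a regular Riemannian foliation of dimension one, two or three. Then $\tilde M$ is a fiber bundle whose base and fiber are each diffeomorphic to $S^2$ or $\RR^2$.
\end{cor}

\begin{proof}
The leaves have even dimension by Lemma~\ref{leafwise euler}, so Theorem~\ref{thmA} gives a bundle of simply connected surfaces over a simply connected surface.
\end{proof}

\begin{obs}
The proof of Theorem~\ref{developable} uses only the conclusion of Lemma~\ref{leafwise euler}. It thus applies also to Riemannian foliations by negatively curved surfaces, in any codimension, since then $\int_Ee(T\hfol)\wedge\omega^*\mathrm{vol}_\g\ne0$.
\end{obs}

\section{Closedness of singular foliations}

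For a singular foliation, Lemma~\ref{leafwise euler} fails: the regular leaves fiber over the singular ones, and the fibers may have zero Euler characteristic. We replace it with the following version of Gottlieb's theorem, in which only the base of a bundle is assumed to have nonzero Euler characteristic.

\begin{prop}\label{gottlieb base}
Let $\Phi\to E\to B$ be a fiber bundle of compact connected manifolds, with $\chi(B)\ne0$. Then the Gottlieb elements of $\pi_1(E)$ have finite image in $\pi_1(B)$.
\end{prop}

\begin{proof}
Put $\pi=\pi_1(B)$. The image $C$ in question is central in $\pi$, since $\pi_1(E)\to\pi$ is onto. Suppose that $C$ is infinite. For $\gamma\in C$, let $\Lambda_\gamma\subset\CC^\times$ be the group generated by the eigenvalues of the monodromy of $\gamma$ on $H_*(\Phi;\CC)$.

We first choose $\gamma\in C$ and a character of $\langle\gamma\rangle$ whose value $\zeta$ at $\gamma$ is not in $\Lambda_\gamma$. If $C$ has an element $\gamma$ of infinite order, this is possible because $\Lambda_\gamma$ is countable. Otherwise $C$ is a torsion group. It acts on $H_*(\Phi;\CC)$ by integer matrices, hence through a finite quotient. We then take $\gamma\ne1$ acting trivially, and any nontrivial character.

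Let $\mathcal R=\CC[\pi]/(\gamma-\zeta)$. The function on $\pi$ that takes $\gamma^j$ to $\zeta^j$ and all other elements to zero is a class function. It induces a trace $\mathcal R\to\CC$ with value $1$ at $1$, so isomorphic finitely generated free $\mathcal R$-modules have the same rank. Triangulate $B$. If $H_*(B;\mathcal R)$ vanished, the corresponding finite complex of free $\mathcal R$-modules would be contractible. Its even and odd parts would then be isomorphic, giving $\chi(B)=0$. Thus
\begin{equation}\label{nonzero}
H_*(B;\mathcal R)\ne0.
\end{equation}

Let $\mathscr V$ be the class of finite dimensional complex representations of $\pi$ in which all eigenvalues of $\gamma$ lie in $\Lambda_\gamma$. It contains the trivial representation and is closed under tensor product with each $H_j(\Phi;\CC)$. For $V\in\mathscr V$, the element $\gamma$ acts on $\mathcal R\otimes_\CC V$ as $\zeta\otimes\gamma|_V$, so $\gamma-1$ is an automorphism of this local system. But $\gamma$ is the image of a Gottlieb element, whose deck transformation is equivariantly homotopic to the identity. So $\gamma-1$ also induces the zero map in the homology of $E$, and
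\begin{equation}\label{zero}
H_*(E;\mathcal R\otimes V)=0\qquad\text{for all }V\in\mathscr V.
\end{equation}

By \eqref{nonzero}, there is a least integer $i$ such that $H_i(B;\mathcal R\otimes V)\ne0$ for some $V\in\mathscr V$. For this $V$, consider the Serre spectral sequence
\[E^2_{p,j}=H_p\bigl(B;\mathcal R\otimes V\otimes H_j(\Phi;\CC)\bigr)\ \Longrightarrow\ H_{p+j}(E;\mathcal R\otimes V).\]
All columns with $p<i$ vanish by the choice of $i$. Hence the nonzero term $E^2_{i,0}$ survives, contradicting \eqref{zero}.
\end{proof}

\begin{thm}\label{localization}
Let $\fol$ be a singular Riemannian foliation of $M$, and let $K$ be a leaf closure with $\chi(K)\ne0$. Then $\g_{\tfol}\cong\g_{\fol_x}$ for every $x\in K$. If $\pi_1(K)$ has finite image in $\pi_1(M)$, then $K$ is a leaf and $\g_\fol\cong\g_{\fol_x}$.
\end{thm}

\begin{proof}
We use the notation of Section~\ref{frames}, with the tube $U$ so narrow that $\rho^{-1}(x)$ lies in the ball of Proposition~\ref{local}(2). By Lemma~\ref{central}, we must identify the central subalgebra $\mathfrak a=\Lie\overline{h(\mathcal N)}$ with $\g_{\fol_x}$. We pass from $M$ to the tube, then to a fiber of $\varphi'$, and finally to the slice.

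Put $\mathcal N_K=\ker(\pi_1(E)\to\pi_1(K))$. Since $\rho$ is a deformation retraction, $\mathcal N_K\subset\mathcal N$. Proposition~\ref{gottlieb base}, applied to $\varphi'$, shows that $\mathcal G\cap\mathcal N_K$ has finite index in $\mathcal G$. Hence $h(\mathcal N_K)$ has finite index in $h(\mathcal G)=h(\mathcal N)$, and
\begin{equation}\label{tube}
\mathfrak a=\Lie\overline{h(\mathcal N_K)}.
\end{equation}

The covering $E_K=\tilde E/\mathcal N_K$ is a bundle over the universal cover $\tilde K$, with fiber $\Phi$. Let $\mathcal L\subset E_K$ be a leaf meeting $\Phi$, and let $\tilde L\subset\tilde K$ be the leaf below it. By Theorem~\ref{developable}, applied to $\fol|_K$, the leaf $\tilde L$ is a closed, embedded and simply connected submanifold. In particular, the closure of $\mathcal L$ lies over $\tilde L$. The flows of the lifted fields in the proof of Lemma~\ref{bundle} give local trivializations of $E_K|_{\tilde L}\to\tilde L$ that preserve every leaf. Thus $\mathcal L\to\tilde L$ is a fiber bundle. Its base is simply connected, so its fiber $\ell=\mathcal L\cap\Phi$ is connected. It is therefore a single leaf of the Lie foliation defined by $\omega|_\Phi$. The same trivializations show that $\overline{\mathcal L}\to\tilde L$ is a bundle with fiber $\overline\ell$. By \eqref{tube} and the centrality of $\mathfrak a$, we obtain
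\[\omega(T\overline\ell)=\omega(T\overline{\mathcal L})=\mathfrak a.\]
So $\overline\ell$ carries a Lie $\mathfrak a$-foliation with dense leaves.

The leaf $\ell$ covers a component of the intersection of a regular leaf of $\fol$ with $\rho^{-1}(x)$. By Proposition~\ref{local}(2), this component is the exponential image of a regular leaf of $\fol_x$. Along it, the normal bundle of $\fol$ is that of $\fol_x$, with the same linear holonomy. Hence $\ell$ is a leaf of the lift of $\fol_x$ to its normal frames, and the compact set $\overline\ell$ is its closure there. By definition, $\g_{\fol_x}\cong\mathfrak a$.

If $\pi_1(K)$ has finite image in $\pi_1(M)$, then $\mathcal N$ has finite index in $\pi_1(E)$. So $\g_\fol=\mathfrak a$ is abelian, and $K$ is a leaf by Corollary~\ref{closed leaf}.
\end{proof}

\begin{cor}\label{closedness}
If $\chi(M)\ne0$, then $\tfol$ is closed if and only if $\fol$ is infinitesimally closed.
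\end{cor}

\begin{proof}
The foliations $\fol$ and $\tfol$ have the same infinitesimal foliations. If the leaves of $\tfol$ are closed, then so are the components of their intersections with a slice, and $\fol$ is infinitesimally closed. Conversely, if $\fol$ is infinitesimally closed, Lemma~\ref{existence} and Theorem~\ref{localization} give $\g_{\tfol}=0$.
\end{proof}

Closedness descends through finite coverings, so this completes the proof of Theorem~\ref{thmB}. Theorem~\ref{localization} also gives a criterion in terms of a single leaf. It extends \cite[Corollary~4.9]{cs} to singular leaves and to foliations that need not be Killing.

\begin{cor}
Suppose that $\fol$ has a closed leaf $L$ with $\chi(L)\ne0$, that $\pi_1(L)$ has finite image in $\pi_1(M)$, and that $\fol_x$ is closed for some $x\in L$. Then $\fol$ is closed.
\end{cor}

\begin{cor}\label{blowup criterion}
Let $\Sigma_1,\dots,\Sigma_\ell$ be the components of even codimension of the centers in the desingularization of $\fol$. If $\chi(M)\ne\sum_j\chi(\Sigma_j)$, then $\tfol$ is closed. If in addition $\pi_1(M)$ is finite, then $\fol$ is closed.
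\end{cor}

\begin{proof}
By \eqref{euler blowup}, $\chi(\Bl M)\ne0$. Theorem~\ref{thmA} shows that the lift of $\Bl\fol$ to the universal cover of $\Bl M$ is closed. By Lemma~\ref{central}, applied to $\Bl\fol$, the image under $h$ of $\ker(\pi_1(E)\to\pi_1(\Bl M))$ is discrete. This kernel contains $\mathcal G$, because $M_\reg\subset\Bl M$. Applying Lemma~\ref{central} to $\fol$, we conclude that $h(\mathcal N)=h(\mathcal G)$ is discrete, so $\g_{\tfol}=0$.
\end{proof}

\begin{example}
Let a dense one-parameter subgroup of $T^n$, with $n\ge2$, act on $S^{2n}\subset\CC^n\times\RR$. The orbit foliation is not closed, although the sphere is simply connected and $\chi(S^{2n})=2$. The only leaf closures with nonzero Euler characteristic are the two poles, and the infinitesimal foliations there carry the whole structural algebra, as Theorem~\ref{localization} predicts. The restriction to the equator $S^{2n-1}$ is regular and not closed, so the hypothesis $\chi(M)\ne0$ cannot be dropped from Theorems~\ref{thmA} and~\ref{thmB}. Finally, the foliations in Theorem~\ref{realization} show that, for infinite $\pi_1(M)$, closedness of $\tfol$ cannot be improved to closedness of $\fol$.
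\end{example}

\end{document}
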